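\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Of}{{\Omega_f}}
\newcommand{\Ob}{{\Omega_b}}
\newcommand{\QB}{\mathcal{Q}_B}
\newcommand{\QF}{\mathcal{Q}_{Fr}}
\newcommand{\QX}{\mathcal{Q}_X}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Gamma-convergence theorems\\
for nematic elastomer bilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the Gamma-convergence theorems of
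Cesana and Le\'on Baldelli for an elastic film bonded to a layer of nematic
elastomer. It covers relaxation and actuation, thin and thick nematic layers,
and all three models of nematic order. The relaxing microstructure is written
in closed form with a sawtooth function. It is cut off and smoothed on a unit
cube before the thickness enters, so that no transition layer has to be
estimated. The electrostatic work is handled by a single comparison with the
limit field.
\end{abstract}

\tableofcontents

\section{Introduction}

Nematic elastomers are rubbers whose polymer network carries rod-like
molecules. Turning the common axis of these molecules strains the network, and
the axis can itself be turned by a deformation or by an electric field. A layer
of such a material, placed between a rigid substrate and a stiff film, acts on
the film as an active foundation.

The linearised model of this coupling considered here is that of \cite{CD09};
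its relation to finite elasticity is studied in \cite{AD11}. Its relaxation in
three dimensions is computed in \cite{C10,C11}, with the distinction between
large bodies and small particles that comes from micromagnetics \cite{D93}.
Passive foundations are derived from three-dimensional elasticity in
\cite{LB15}, and nematic foundations under planar displacements in \cite{CL18}.

In \cite{CL22}, Cesana and Le\'on Baldelli allow the film to bend and obtain
four $\Gamma$-limits. If the curvature stiffness of the liquid crystal is
small, the foundation relaxes by forming microstructure (their Theorems~1
and~2). If it is large, the order tensor is constant and can be driven by an
electric field (their Theorems~3 and~4). We know of no proof other than theirs.
Its upper bound divides the layer into grains, takes a piecewise affine
microstructure and its mollification from \cite{CL18}, and estimates boundary
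layers involving three auxiliary lengths. The electrostatic work requires a
separate $\Gamma$-limit, followed by an argument for the strong convergence of
the fields.

The contribution of this paper is a simpler proof of all four results, stated
below as Theorems~\ref{thm:relax} and~\ref{thm:act}. It rests on three
observations.
\begin{enumerate}
\item After a rescaling of the in-plane displacements, the strain in the
nematic layer is a symmetrised gradient in stretched coordinates. One
integration by parts identifies its thickness average, for thin and thick
layers alike.
\item The microstructure is given by the formula \eqref{eq:g}. On a unit cube
it can be replaced, by density, with smooth compactly supported fields.
Finitely many such cubes serve for all order tensors, and their copies fit
together with no interpolation. The curvature energy is then bounded by a
fixed constant times the vanishing stiffness.
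\item The limit dielectric displacement satisfies the three-dimensional Gauss
law exactly, at every thickness. Strong convergence of the electric fields
follows from one energy estimate.
\end{enumerate}

Several ingredients have earlier sources. Piecewise affine microstructures for
this problem go back to Cesana \cite{C10,C11}, and \eqref{eq:g} should be read
as a closed expression for a pattern of that kind. Similar zigzags occur as
crossing twins in martensite \cite{RS22} and as herringbone wrinkles in shells
\cite{T19}. Tiling a film with rescaled cells is a standard device, see
\cite{BFF00,S00}. The treatment of the film is classical plate theory
\cite[Vol.~II]{Cia}, and the electrostatic estimate is modelled on the lemmas
of C\'ea and Strang \cite{Cia78}. No lemma of \cite{CL18,CL22} and no
relaxation theorem is used.

The outline is as follows. Section~\ref{sec:setting} sets up the model.
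Section~\ref{sec:relax} is devoted to relaxation and Section~\ref{sec:act} to
actuation. The microstructure is constructed in the Appendix.

\subsection{Notation}

Greek indices take the values $1,2$ and Latin indices the values $1,2,3$;
repeated indices are summed. The canonical basis of $\R^3$ is $(\iota_i)$, and
a prime marks the planar part of a vector, matrix or operator. We write
$a\otimes_s b=\frac12(a\otimes b+b\otimes a)$, and $e(u)$ for the symmetrised
gradient. An overbar denotes the thickness average in the nematic layer,
$\overline{v}(x')=\int_{-1}^0v(x',x_3)\,dx_3$. Functions of $x'$ are identified
with their extensions constant in $x_3$. The parameter $\e\in(0,1]$ tends to
zero along an arbitrary sequence, and constants $C$ do not depend on it.

\section{Setting of the problem}\label{sec:setting}

We start from the rescaled model of \cite[Section~2]{CL22}. Statement numbers
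in that paper refer to its arXiv version.

\paragraph{Domain.}
Let $\omega\subset\R^2$ be a bounded, connected, open set with Lipschitz
boundary. The film occupies $\Of=\omega\times(0,1)$, the nematic layer
$\Ob=\omega\times(-1,0)$, and $\Omega=\omega\times(-1,1)$. Before rescaling,
the two layers have thickness $\e$ and
\[
h:=\e^{p+1},\qquad -1<p\le0 .
\]
The nematic layer is called thin if $p=0$ and thick if $p<0$. Admissible
displacements form the space
$\mathcal V=\{u\in H^1(\Omega,\R^3):u(\cdot,-1)=0\}$.

\paragraph{Order tensors.}
The sets of biaxial, uniaxial and Frank tensors are
\begin{gather*}
\QB=\{Q\in\R^{3\times3}:Q=Q^T,\ \tr Q=0,\ Q+\tfrac13I\ge0\},\\
\mathcal Q_U=\{Q\in\QB:|Q|^6=54(\det Q)^2\},\qquad
\QF=\{n\otimes n-\tfrac13I:|n|=1\}.
\end{gather*}
They are compact, $\QB$ is convex, and $\QF\subset\mathcal Q_U\subset\QB$.
Throughout, $\QX$ is any one of the three.

\paragraph{Mechanical model.}
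Fix a Poisson ratio $\nu\in(-1,\frac12)$. For symmetric $A$ let
\[
W(A)=|A|^2+\tfrac{\nu}{1-2\nu}\tr^2A,\qquad
W_0(A')=|A'|^2+\tfrac{\nu}{1-\nu}\tr^2A'.
\]
Both quadratic forms are positive definite, since
$\frac{\nu}{1-2\nu}>-\frac13$ and $\frac{\nu}{1-\nu}>-\frac12$. Completing the
square gives
\begin{equation}\label{eq:square}
W(A)=W_0(A')+2A_{\alpha3}A_{\alpha3}
+\tfrac{1-\nu}{1-2\nu}\bigl(A_{33}+\tfrac{\nu}{1-\nu}\tr A'\bigr)^2 .
\end{equation}
The scaled strains in the film and in the nematic layer are
\[
\kappa_\e(u)=\begin{pmatrix}e'(u)&\e^{-1}e_{\alpha3}(u)\\
\text{sym}&\e^{-2}e_{33}(u)\end{pmatrix},\qquad
\hat\kappa_\e(u)=\begin{pmatrix}\e\,e'(u)&
\frac12(\e^{p+1}\nabla'u_3+\e^{-p}\partial_3u')\\
\text{sym}&\partial_3u_3\end{pmatrix}.
\]
Put $\nabla_h=(h\nabla',\partial_3)$. For $u\in\mathcal V$ and
$Q\in H^1(\Ob,\QX)$ the mechanical energy is
\begin{equation}\label{eq:J}
J_\e(u,Q)=\frac12\int_\Of W(\kappa_\e(u))\,dx
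+\frac12\int_\Ob W(\hat\kappa_\e(u)-Q)\,dx
+\frac{\delta_\e^2}{2}\int_\Ob|\nabla_hQ|^2\,dx ,
\end{equation}
and $J_\e=+\infty$ for all other pairs. The last term is the curvature energy.
Since $\tr Q=0$, the second integrand equals
$|\hat\kappa_\e-Q|^2+\frac{\nu}{1-2\nu}\tr^2\hat\kappa_\e$, as in \cite{CL22}.

Let $e_h(w)$ be the symmetric part of $\nabla_hw$. Then
\begin{equation}\label{eq:T}
\hat\kappa_\e(u)=e_h(T_\e u),\qquad
T_\e:=\operatorname{diag}(\e^{-p},\e^{-p},1)\ \longrightarrow\
T:=\begin{cases}I&\text{if }p=0,\\
\iota_3\otimes\iota_3&\text{if }p<0.\end{cases}
\end{equation}
The matrix $T$ is the only difference between the thin and thick limits.

\paragraph{Electrostatic work.}
Given $\epsilon_\perp,\epsilon_\parallel>0$, the dielectric tensor is
\[
\sD(Q)=\tfrac13(2\epsilon_\perp+\epsilon_\parallel)I
+(\epsilon_\parallel-\epsilon_\perp)Q .
\]
For $Q\in\QB$ its eigenvalues lie between $\epsilon_\perp$ and
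$\epsilon_\parallel$. Fix $\varphi_0\in H^1(\omega)$ and a subset
$\partial_D\omega\subset\partial\omega$ of positive length. Let $H^1_D(\omega)$
and $H^1_D(\Ob)$ consist of the $H^1$ functions vanishing on
$\partial_D\omega$ and on $\partial_D\omega\times(-1,0)$, respectively. With
$\nabla^\e=(\nabla',h^{-1}\partial_3)$, the electrostatic work is
\[
J^\e_{ele}(Q,\varphi)=\frac12\int_\Ob
\sD(Q)\nabla^\e\varphi\cdot\nabla^\e\varphi\,dx,
\qquad\varphi\in\varphi_0+H^1_D(\Ob).
\]

\subsection{Scaling regimes}

The relaxation regime is $\delta_\e\to0$, with no electric field. The actuation
regime is $h\delta_\e\to\infty$. The latter condition follows from the
hypothesis $\delta_\e^2\e^{p+2}\to\infty$ of \cite[Section~4]{CL22}, because
$h^2\ge\e^{p+2}$.

As in \cite{CL22}, displacements are said to converge when their restrictions
to the film converge in $L^2(\Of,\R^3)$. The $\Gamma$-limits therefore depend
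on the displacement of the film only.

\section{Relaxation}\label{sec:relax}

We study the functionals
\[
\mathcal J_\e(u)=\inf_{Q\in H^1(\Ob,\QX)}J_\e(u,Q).
\]
The three propositions of this section hold for arbitrary $\delta_\e$, and will
serve again for actuation.

\subsection{Estimates and compactness}

In the film we use Korn's inequality \cite[Vol.~I, Theorem~6.3-3]{Cia}:
\begin{equation}\label{eq:korn}
\|u\|_{H^1(\Of)}\le C\bigl(\|u\|_{L^2(\Of)}+\|e(u)\|_{L^2(\Of)}\bigr)
\qquad\text{for all }u\in H^1(\Of,\R^3).
\end{equation}
In the nematic layer the following estimate is enough.

\begin{lemma}[Averaged strain]\label{lem:avg}
If $w\in H^1(\Ob,\R^3)$ and $w(\cdot,-1)=0$, then
\[
\bigl\|\overline{e_h(w)}-w(\cdot,0)\otimes_s\iota_3\bigr\|_{H^{-2}(\omega)}
\le Ch\,\|e_h(w)\|_{L^2(\Ob)} .
\]
\end{lemma}

\begin{proof}
Write $E=e_h(w)$. As $\overline{\partial_3w}=w(\cdot,0)$, the matrix on the
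left is $h\,\partial_\alpha\overline w\otimes_s\iota_\alpha$. So it suffices to
bound $\overline w$ in $H^{-1}(\omega)$ by $C\|E\|_{L^2}$. From
$\partial_3w_3=E_{33}$ we get $\|w_3\|_{L^2}\le\|E\|_{L^2}$. For the other
components, integration by parts in $x_3$ gives
\[
\overline{w_\alpha}=-\overline{x_3\,\partial_3w_\alpha}
=-2\,\overline{x_3E_{\alpha3}}+h\,\partial_\alpha\overline{x_3w_3}.
\qedhere
\]
\end{proof}

\paragraph{Kirchhoff--Love displacements.}
Let $KL=\{u\in H^1(\Of,\R^3):e_{i3}(u)=0\text{ for }i=1,2,3\}$. Integrating
these equations in $x_3$ shows that $KL$ consists of the fields
\[
u=(\zeta'-x_3\nabla'\zeta_3,\ \zeta_3),\qquad
\zeta'\in H^1(\omega,\R^2),\quad\zeta_3\in H^2(\omega).
\]
(The regularity holds because $\zeta'$ and $\nabla'\zeta_3$ are linear
combinations of $\int_0^1u'\,dx_3$ and $\int_0^1x_3u'\,dx_3$.) Here
$\zeta=u(\cdot,0)$ is the trace at the interface. To such a $u$ we associate
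the strain
\begin{equation}\label{eq:K}
\sK:=T\zeta\otimes_s\iota_3=
\begin{pmatrix}0&\frac12(T\zeta)'\\ \text{sym}&\zeta_3\end{pmatrix},
\qquad(T\zeta)'=\begin{cases}\zeta'&\text{if }p=0,\\0&\text{if }p<0.\end{cases}
\end{equation}

\begin{proposition}[Limit strains]\label{prop:strains}
Suppose that $u_\e\to u$ in $L^2(\Of,\R^3)$ and $J_\e(u_\e,Q_\e)\le C$. Then
$u\in KL$, $u_\e\wto u$ in $H^1(\Of,\R^3)$, and
$\overline{\hat\kappa_\e(u_\e)}\wto\sK$ in $L^2(\omega,\R^{3\times3})$.
\end{proposition}

\begin{proof}
Since $W$ is positive definite and $\QB$ is bounded, $\kappa_\e(u_\e)$ and
$\hat\kappa_\e(u_\e)$ are bounded in $L^2$. By \eqref{eq:korn}, $u_\e\wto u$ in
$H^1(\Of,\R^3)$. Moreover $\|e_{i3}(u_\e)\|_{L^2(\Of)}\le C\e$, so $u\in KL$.
Continuity of the trace gives $T_\e u_\e(\cdot,0)\wto T\zeta$ in $L^2$. By
\eqref{eq:T} and Lemma~\ref{lem:avg} with $w=T_\e u_\e$, the averages
$\overline{\hat\kappa_\e(u_\e)}$ tend to $\sK$ in distributions. They are
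bounded in $L^2$, so they converge weakly there.
\end{proof}

\subsection{Gamma-limits of the relaxed foundation}

For $u\in KL$ and $P\in L^2(\omega,\QB)$ define
\begin{equation}\label{eq:Jlim}
J_f(u)=\frac12\int_\Of W_0(e'(u))\,dx,\qquad
J(u,P)=J_f(u)+\frac12\int_\omega W(\sK-P)\,dx'.
\end{equation}
Note that $W(\sK-P)=|\sK-P|^2+\frac{\nu}{1-2\nu}\zeta_3^2$.

\begin{theorem}[Relaxation, thin and thick nematic]\label{thm:relax}
Let $-1<p\le0$, $X\in\{Fr,U,B\}$ and $\delta_\e\to0$. Then $\mathcal J_\e$
$\Gamma$-converges, in the strong $L^2(\Of,\R^3)$ topology, to
\[
\mathcal J(u)=\begin{cases}
\displaystyle J_f(u)+\frac12\int_\omega
\Bigl(\dist^2(\sK,\QB)+\frac{\nu}{1-2\nu}\zeta_3^2\Bigr)dx'&\text{if }u\in KL,\\
+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{remark}\label{rem:plate}
Put $A=e'(\zeta')$, $H=\nabla'\nabla'\zeta_3$, and let
$\zeta'_\sharp=\zeta'-\frac12\nabla'\zeta_3$ be the in-plane displacement of
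the mid-section of the film. Since $e'(u)=A-x_3H$, integration in $x_3$ yields
\begin{align}
J_f(u)&=\frac12\int_\omega\Bigl(|A|^2-A\cdot H+\tfrac13|H|^2
+\tfrac{\nu}{1-\nu}\bigl(\tr^2A-\tr A\,\tr H+\tfrac13\tr^2H\bigr)\Bigr)dx'
\label{eq:interface}\\
&=\frac12\int_\omega\Bigl(W_0(e'(\zeta'_\sharp))+\tfrac1{12}W_0(H)\Bigr)dx'.
\label{eq:mid}
\end{align}
Thus Theorem~\ref{thm:relax} is \cite[Theorem~1]{CL22} for $p=0$ and
\cite[Theorem~2]{CL22} for $p<0$. Two misprints in the arXiv version affect the
comparison. Its Theorem~2 displays \eqref{eq:mid} with $\frac13$, although its
proof arrives at the correct value $\frac1{12}$. Its Theorem~4 displays
\eqref{eq:interface} with $\zeta'_\sharp$ in place of $\zeta'$.
\end{remark}

\subsection{Proof of the Gamma-convergence theorem}

\begin{proposition}[Lower bound inequality]\label{prop:lower}
Suppose that $u_\e\to u$ in $L^2(\Of,\R^3)$, $J_\e(u_\e,Q_\e)\le C$, and
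$\overline{Q_\e}\wto P$ in $L^2(\omega,\R^{3\times3})$. Then $u\in KL$,
$P\in L^2(\omega,\QB)$ and $\liminf_{\e\to0}J_\e(u_\e,Q_\e)\ge J(u,P)$.
\end{proposition}

\begin{proof}
The set $L^2(\omega,\QB)$ is closed and convex, so it contains
$\overline{Q_\e}$ and $P$. By \eqref{eq:square} and Jensen's inequality,
\[
J_\e(u_\e,Q_\e)\ge\frac12\int_\Of W_0(e'(u_\e))\,dx
+\frac12\int_\omega W\bigl(\overline{\hat\kappa_\e(u_\e)}-\overline{Q_\e}\bigr)dx'.
\]
Both integrals are weakly lower semicontinuous in $L^2$, and
Proposition~\ref{prop:strains} identifies the limits of their arguments.
\end{proof}

\begin{proposition}[Elastic recovery sequence]\label{prop:upper}
For every $u\in KL$ there are $v_\e\in\mathcal V$ such that $v_\e\to u$ in
$L^2(\Of,\R^3)$,
\[
\frac12\int_\Of W(\kappa_\e(v_\e))\,dx\to J_f(u),\qquad\text{and}\qquad
\hat\kappa_\e(v_\e)\to\sK\ \text{ in }L^2(\Ob,\R^{3\times3}).
\]
\end{proposition}

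\begin{proof}
Let $t_\e\in C_c^\infty(\Of)$ converge in $L^2$ to
$-\frac{\nu}{1-\nu}\tr e'(u)$, so slowly that $\e\|\nabla t_\e\|_{L^2}\to0$.
Set
\[
v_\e=u+\e^2\iota_3\int_0^{x_3}t_\e(x',r)\,dr\quad\text{in }\Of,\qquad
v_\e=(1+x_3)\zeta\quad\text{in }\Ob .
\]
Both traces at the interface equal $\zeta$, so $v_\e\in\mathcal V$, and clearly
$v_\e\to u$. The planar block of $\kappa_\e(v_\e)$ is $e'(u)$. Its shear
entries $\frac\e2\int_0^{x_3}\partial_\alpha t_\e\,dr$ tend to zero in $L^2$,
and its last entry is $t_\e$. By \eqref{eq:square} the film energy tends to
$J_f(u)$. Finally, by \eqref{eq:T},
\[
\hat\kappa_\e(v_\e)=T_\e\zeta\otimes_s\iota_3
+h(1+x_3)\,T_\e\partial_\alpha\zeta\otimes_s\iota_\alpha\to\sK .\qedhere
\]
\end{proof}

It remains to imitate a biaxial tensor by Frank tensors. The next lemma is
proved in the Appendix.

\begin{lemma}[Microstructure]\label{lem:micro}
Let $P\in L^2(\omega,\QB)$ and $\tau>0$. There are fields
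$z_h\in C_c^\infty(\Ob,\R^3)$, smooth fields $Q_h:\Ob\to\QF$, and a constant
$C_\tau$ independent of $h$, such that
\[
|\nabla_hQ_h|\le C_\tau\qquad\text{and}\qquad
\limsup_{h\to0}\|P+e_h(z_h)-Q_h\|_{L^2(\Ob)}\le\tau|\omega|^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
For $u\in KL$ we have $\mathcal J(u)=\min_PJ(u,P)$. The minimum over
$L^2(\omega,\QB)$ is attained at the pointwise projection of $\sK$ onto $\QB$.

\emph{Liminf inequality.} Let $u_\e\to u$. We may pass to a subsequence along
which $\mathcal J_\e(u_\e)$ tends to its lower limit, and assume this limit
finite. Choose $Q_\e$ with $J_\e(u_\e,Q_\e)\le\mathcal J_\e(u_\e)+\e$. Along a
further subsequence $\overline{Q_\e}$ has a weak limit $P$.
Proposition~\ref{prop:lower} gives $u\in KL$ and
$\lim\mathcal J_\e(u_\e)\ge J(u,P)\ge\mathcal J(u)$.

\emph{Limsup inequality.} Let $u\in KL$, take $P$ with $J(u,P)=\mathcal J(u)$,
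and fix $\tau\in(0,1)$. With $v_\e$ from Proposition~\ref{prop:upper} and
$z_h,Q_h$ from Lemma~\ref{lem:micro}, set $u_\e=v_\e+T_\e^{-1}z_h$, where $z_h$
is extended by zero. Then $u_\e\in\mathcal V$, $u_\e=v_\e$ in the film, and
$Q_h$ is admissible for every $X$. By \eqref{eq:T},
\[
\hat\kappa_\e(u_\e)-Q_h=\bigl(\hat\kappa_\e(v_\e)-P\bigr)
+\bigl(P+e_h(z_h)-Q_h\bigr).
\]
The first bracket tends to $\sK-P$ in $L^2$. The second has norm at most
$\tau|\omega|^{1/2}+o(1)$. The curvature energy is at most
$\delta_\e^2C_\tau^2|\omega|$, which tends to zero. Hence
\[
\limsup_{\e\to0}\mathcal J_\e(u_\e)\le\limsup_{\e\to0}J_\e(u_\e,Q_h)
\le\mathcal J(u)+C\tau,
\]
with $C$ independent of $\tau$. The restriction of $u_\e$ to the film does not
depend on $\tau$. Letting $\tau=\tau(\e)\to0$ slowly enough therefore gives a
recovery sequence.
\end{proof}

\section{Actuation}\label{sec:act}

The total energy $J_\e-J^\e_{ele}$ is maximised over the potential. This leads
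to
\[
\mathcal F_\e(u,Q)=J_\e(u,Q)-I_\e(Q),\qquad
I_\e(Q):=\min_{\varphi\in\varphi_0+H^1_D(\Ob)}J^\e_{ele}(Q,\varphi),
\]
for $(u,Q)\in\mathcal V\times H^1(\Ob,\QX)$, and $\mathcal F_\e=+\infty$
otherwise. By ellipticity and Poincar\'e's inequality, the minimum is attained
at a unique $\varphi_{\e,Q}$. This potential satisfies the Gauss law
\begin{equation}\label{eq:gauss}
\int_\Ob\sD(Q)\nabla^\e\varphi_{\e,Q}\cdot\nabla^\e\chi\,dx=0
\qquad\text{for all }\chi\in H^1_D(\Ob).
\end{equation}
Since $\partial_3\varphi_0=0$, comparison with $\varphi_0$ gives
\begin{equation}\label{eq:Ibound}
0\le I_\e(Q)\le C\qquad\text{uniformly in }\e\text{ and }Q .
\end{equation}

\paragraph{Effective dielectric tensor.}
For a constant $P\in\QB$ write $\sD=\sD(P)$, and let
$\sB_{\alpha\beta}=\sD_{\alpha\beta}-\sD_{\alpha3}\sD_{\beta3}/\sD_{33}$. This
Schur complement is positive definite. We denote by $\varphi_P$ the unique
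minimiser in
\[
I_0(P):=\min_{\varphi\in\varphi_0+H^1_D(\omega)}
\frac12\int_\omega\sB\nabla'\varphi\cdot\nabla'\varphi\,dx'.
\]

\subsection{Convergence of the electrostatic work}

\begin{proposition}\label{prop:ele}
Let $Q_\e\in L^2(\Ob,\QB)$ converge strongly in $L^2$ to a constant $P$. Then
$I_\e(Q_\e)\to I_0(P)$ and $\varphi_{\e,Q_\e}\to\varphi_P$ strongly in
$H^1(\Ob)$.
\end{proposition}

\begin{proof}
Let $c=-\sD_{3\alpha}\partial_\alpha\varphi_P/\sD_{33}$ and
$G=(\nabla'\varphi_P,c)$, so that $\sD G=(\sB\nabla'\varphi_P,0)$. If
$\chi\in H^1_D(\Ob)$ then $\overline\chi\in H^1_D(\omega)$, and the minimality
of $\varphi_P$ gives
\begin{equation}\label{eq:exact}
\int_\Ob\sD G\cdot\nabla^\e\chi\,dx
=\int_\omega\sB\nabla'\varphi_P\cdot\nabla'\overline\chi\,dx'=0 .
\end{equation}
Let $c_\e\in C_c^\infty(\omega)$ converge to $c$ in $L^2$, so slowly that
$h\|\nabla'c_\e\|_{L^2}\to0$. Then $G_\e:=\nabla^\e(\varphi_P+hx_3c_\e)\to G$
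in $L^2$. The matrices $\sD_\e:=\sD(Q_\e)$ are uniformly bounded and converge
to $\sD$ in measure, so $\sD_\e G_\e\to\sD G$ in $L^2$ as well.

Now take $\chi=\varphi_{\e,Q_\e}-\varphi_P-hx_3c_\e\in H^1_D(\Ob)$ in
\eqref{eq:gauss} and \eqref{eq:exact}. This gives
\[
\int_\Ob\sD_\e\nabla^\e\chi\cdot\nabla^\e\chi\,dx
=\int_\Ob(\sD G-\sD_\e G_\e)\cdot\nabla^\e\chi\,dx .
\]
By ellipticity,
$\|\nabla^\e\chi\|_{L^2}\le C\|\sD G-\sD_\e G_\e\|_{L^2}\to0$. Hence
$\nabla^\e\varphi_{\e,Q_\e}\to G$ in $L^2$, and
$I_\e(Q_\e)\to\frac12\int_\Ob\sD G\cdot G\,dx=I_0(P)$. It also follows that
$\nabla\varphi_{\e,Q_\e}\to(\nabla'\varphi_P,0)$ in $L^2$, and Poincar\'e's
inequality yields the convergence in $H^1$.
\end{proof}

\subsection{Convergence of the total energy}

\begin{theorem}[Actuation, thin and thick nematic]\label{thm:act}
Let $-1<p\le0$, $X\in\{Fr,U,B\}$ and $h\delta_\e\to\infty$. Then
$\mathcal F_\e$ $\Gamma$-converges, in the strong
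$L^2(\Of,\R^3)\times H^1(\Ob,\R^{3\times3})$ topology, to the functional
\[
\mathcal F(u,P)=J_f(u)+\frac12\int_\omega
\Bigl(|\sK-P|^2+\frac{\nu}{1-2\nu}\zeta_3^2\Bigr)dx'-I_0(P)
\]
if $u\in KL$ and $P$ is a constant in $\QX$, and $\mathcal F(u,P)=+\infty$
otherwise.
\end{theorem}

In view of \eqref{eq:K} and Remark~\ref{rem:plate}, this is
\cite[Theorem~3]{CL22} for $p=0$ and \cite[Theorem~4]{CL22} for $p<0$.

\begin{proof}
\emph{Liminf inequality.} Let $(u_\e,Q_\e)\to(u,P)$. Passing to a subsequence,
we may assume $\mathcal F_\e(u_\e,Q_\e)\le C$. Then $J_\e(u_\e,Q_\e)\le C$ by
\eqref{eq:Ibound}, and therefore
\begin{equation}\label{eq:rigid}
\|\nabla Q_\e\|_{L^2(\Ob)}\le h^{-1}\|\nabla_hQ_\e\|_{L^2(\Ob)}
\le\frac{C}{h\delta_\e}\to0 .
\end{equation}
So $P$ is constant, and it belongs to the closed set $\QX$.
Propositions~\ref{prop:lower} and~\ref{prop:ele} give $u\in KL$ and
$\liminf\mathcal F_\e(u_\e,Q_\e)\ge J(u,P)-I_0(P)=\mathcal F(u,P)$.

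\emph{Limsup inequality.} Given $u\in KL$ and a constant $P\in\QX$, take $v_\e$
from Proposition~\ref{prop:upper} and $Q_\e=P$. The curvature energy vanishes,
so $J_\e(v_\e,P)\to J(u,P)$. Moreover $I_\e(P)\to I_0(P)$ by
Proposition~\ref{prop:ele}.
\end{proof}

\subsection{Convergence of saddle points}

The same estimates give the convergence of min-max points stated in
\cite{CL22} for the thin nematic.

\begin{corollary}
In Theorem~\ref{thm:act} let $p=0$. Then
$\inf\mathcal F_\e\to\min\mathcal F$. If
$\mathcal F_\e(u_\e,Q_\e)-\inf\mathcal F_\e\to0$, then along a subsequence
$u_\e\wto u$ in $H^1(\Of,\R^3)$, $Q_\e\to P$ in $H^1(\Ob,\R^{3\times3})$ and
$\varphi_{\e,Q_\e}\to\varphi_P$ in $H^1(\Ob)$, where $(u,P)$ minimises
$\mathcal F$.
\end{corollary}

\begin{proof}
Testing with $u=0$ and a constant tensor, and using \eqref{eq:Ibound}, we find
$J_\e(u_\e,Q_\e)\le C$. By \eqref{eq:rigid} and Poincar\'e's inequality, a
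subsequence of $Q_\e$ converges in $H^1$ to a constant. Since $T_\e=I$,
Lemma~\ref{lem:avg} bounds $u_\e(\cdot,0)$ in $H^{-2}(\omega)$. The only
infinitesimal rigid motion vanishing on $\omega\times\{0\}$ is zero, so
\eqref{eq:korn} and Rellich's theorem give, by the usual contradiction
argument,
\[
\|u_\e\|_{H^1(\Of)}\le C\bigl(\|e(u_\e)\|_{L^2(\Of)}
+\|u_\e(\cdot,0)\|_{H^{-2}(\omega)}\bigr)\le C .
\]
Almost minimising sequences are thus precompact in the topology of
Theorem~\ref{thm:act}. For such sequences, $\Gamma$-convergence implies that
the infima converge and that cluster points minimise the limit
\cite[Chapter~7]{DM93}. The potentials converge by Proposition~\ref{prop:ele}.
\end{proof}

\section{Appendix}

We construct the microstructure first on $\R^3$, then on a cube, and finally in
the nematic layer. The thickness appears only in the last step.

\begin{lemma}[Exact solution]\label{lem:exact}
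For every $P\in\QB$ there is a bounded Lipschitz map $g:\R^3\to\R^3$ such that,
outside a null set, $P+e(g)$ takes at most four values, all in $\QF$.
\end{lemma}

\begin{proof}
By the spectral theorem $P+\frac13I=b_i\otimes b_i$, where the vectors $b_i$
are mutually orthogonal, $|b_1|^2+|b_2|^2+|b_3|^2=1$ and $b_1\ne0$. Let
$S(t)=\dist(t,2\mathbb Z)$ be the sawtooth function, and let $s=\pm1$ be its
right derivative. Define
\begin{equation}\label{eq:g}
\psi(y)=b_1\cdot y+S(b_2\cdot y),\qquad
g(y)=2S(b_2\cdot y)\,b_1+2S(\psi(y))\,b_3 .
\end{equation}
Almost everywhere $\nabla\psi=m:=b_1+s(b_2\cdot y)\,b_2$. The level sets of
$\psi$ are null, because $\psi$ is strictly increasing in the direction $b_1$.
The chain rule therefore gives, almost everywhere,
\[
e(g)=2s(b_2\cdot y)\,b_1\otimes_sb_2+2s(\psi)\,m\otimes_sb_3 .
\]
The vector $n:=m+s(\psi)\,b_3$ is one of the unit vectors $b_1\pm b_2\pm b_3$.
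Since $s^2=1$,
\[
n\otimes n=m\otimes m+2s(\psi)\,m\otimes_sb_3+b_3\otimes b_3
=b_i\otimes b_i+e(g).
\]
That is, $P+e(g)=n\otimes n-\frac13I$.
\end{proof}

Let $Y=(0,1)^2\times(-1,0)$. Spherical coordinates provide a smooth Lipschitz
map $N$ from $\R^2$ onto $\QF$, namely
\[
N(a)=n(a)\otimes n(a)-\tfrac13I,\qquad
n(a)=(\cos a_1\cos a_2,\ \sin a_1\cos a_2,\ \sin a_2).
\]

\begin{lemma}[Finitely many cells]\label{lem:cell}
For every $\tau>0$ there is a finite set
$\mathcal C_\tau\subset C_c^\infty(Y,\R^3)\times C_c^\infty(Y,\R^2)$ such that
each $P\in\QB$ satisfies
\begin{equation}\label{eq:cell}
\|P+e(f)-N(a)\|_{L^2(Y)}<\tau
\end{equation}
for some $(f,a)\in\mathcal C_\tau$.
\end{lemma}

\begin{proof}
Fix $P$ and take $g$ from Lemma~\ref{lem:exact}. For $\theta\in C_c^\infty(Y)$
and $k>0$, put $f(y)=k^{-1}\theta(y)g(ky)$, and choose a simple function $a$
with $N(a(y))=P+e(g)(ky)$ almost everywhere. Then
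\[
P+e(f)-N(a)=(\theta-1)\,e(g)(ky)+k^{-1}g(ky)\otimes_s\nabla\theta .
\]
As $g$ and $e(g)$ are bounded, \eqref{eq:cell} holds if we first take $\theta$
close to $1$ in $L^2(Y)$ and then $k$ large.

The left side of \eqref{eq:cell} is continuous in
$(P,f,a)\in\QB\times H^1_0(Y,\R^3)\times L^2(Y,\R^2)$. By density we may
therefore take $f$ and $a$ in $C_c^\infty$, and the same pair then serves for a
neighbourhood of $P$. Finitely many such neighbourhoods cover the compact set
$\QB$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:micro}]
Consider the squares $q=h(j+(0,1)^2)$, $j\in\mathbb Z^2$, that are contained in
$\omega$. Let $P_h$ be the mean value of $P$ on each such square, and
$P_h=N(0)$ on the rest of $\omega$. By convexity $P_h$ takes values in $\QB$.
By Lebesgue's differentiation theorem and bounded convergence, $P_h\to P$ in
$L^2(\omega)$.

For each square $q$ choose $(f,a)\in\mathcal C_\tau$ satisfying \eqref{eq:cell}
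for the constant $P_h|_q$. On the column $q\times(-1,0)$ set
\[
z_h(x)=f(y),\qquad Q_h(x)=N(a(y)),\qquad y=(x'/h-j,\ x_3)\in Y .
\]
Elsewhere set $z_h=0$ and $Q_h=N(0)$. Both fields are smooth, and $z_h$ has
compact support, because $f$ and $a$ vanish near $\partial Y$.

The change of variables turns $\nabla_h$ into $\nabla_y$. Hence
$|\nabla_hQ_h|\le C_\tau$, where $C_\tau$ is the largest value of
$\|\nabla(N\circ a)\|_{L^\infty}$ over the finite set $\mathcal C_\tau$. For
the same reason, the integral of $|P_h+e_h(z_h)-Q_h|^2$ over the column above
$q$ is at most $\tau^2|q|$. Outside the columns this integrand is zero. Summing
over the squares, we obtain
\[
\|P+e_h(z_h)-Q_h\|_{L^2(\Ob)}\le\tau|\omega|^{1/2}+\|P-P_h\|_{L^2(\omega)},
\]
and the last term vanishes as $h\to0$.
\end{proof}

\end{document}
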